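# Sharp entropy bounds for charged black holes in three dimensions

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the entropy function of the extremal charged BTZ black hole and the Lambert function solution for its outer horizon bound the entropy of general charged black holes in three dimensions. The main result is the spacetime Penrose inequality with charge and rotation, $\mathcal M\ge\rho^2-Q^2\ln\rho^2$. Here $\mathcal M$ is the renormalized mass in the co-rotating frame, and $2\pi\rho$ is the larger of $2\pi|Q|$ and the least length needed to enclose the trapped boundary. It holds without symmetry, for arbitrary extrinsic curvature and interior topology, and every rotating charged BTZ black hole saturates it. The proof uses a nonlinear Dirac equation. In particular, a stable, length-minimizing apparent horizon in data of extremal mass has exactly the entropy $4\pi|Q|$ given by the entropy function.

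## 1 Introduction

Gravity on AdS$_3$ is the simplest setting in which black hole entropy can be computed both geometrically and microscopically [1, 2]. A Maxwell field adds a local degree of freedom and a logarithmic potential, so the charged black holes [3, 4] are no longer quotients of AdS$_3$. Myung, Kim and Park [5] studied the static solution. They expressed its horizons through the Lambert function and described the extremal curve $M_e(Q)=Q^2(1-\ln Q^2)$. They also showed that Sen's entropy function [6] gives the extremal entropy $4\pi|Q|l$ once the charge is suitably normalized. These results concern one exact solution.

On the other hand, Penrose's argument [7] suggests that stationary black holes maximize the entropy at fixed charges. In three dimensions, inequalities of this type are known without charge for null shells [8], and for time-symmetric data in a special gauge [9]. Spinor methods give positive energy and BPS bounds [10, 11], which contain no term for the horizon length. In higher dimensions, the charged AdS inequality is known in spherical symmetry [12], and proofs of charged and of AdS spacetime Penrose inequalities have recently been announced [13]. The latter concern three or more spatial dimensions and are not used here. To our knowledge, no sharp bound relating mass, charge and horizon length was known for general data in three-dimensional spacetime.

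In this work, we prove such a bound, including rotation. It turns the three results of [5] into sharp inequalities for general initial data. The extremal curve becomes a lower bound on the mass, the Lambert function an upper bound on the entropy, and the entropy function a lower bound on the entropy.

We start from the spinor method of Witten and Nester [14], with horizon boundary conditions as in [15]. Superpotentials were introduced into this method in [16], and Dirac operators with position-dependent potentials were used for sharp geometric estimates in [17]. The new step is to let the superpotential depend on the determinant of a pair of unknown spinors. The horizon length then enters through the max-flow min-cut principle [18].

## 2 The charged BTZ black hole

We set $l=1$ and $G=1/8$, so that the entropy $S_{BH}$ is twice the horizon length. The field equations are

$$G_{ab}-g_{ab}=\mathcal T_{ab},\qquad \mathcal T^{\rm Maxwell}_{ab}=2\Big(F_{ac}F_b{}^c-\tfrac14 g_{ab}F^2\Big).\tag{1}$$

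For $|\omega|<1$ and $C=(1-\omega^2)^{-1/2}$, the rotating charged solution [3, 4] is

$$ds^2=-C^2f\,(dt-\omega d\theta)^2+\frac{dr^2}{f}+C^2r^2(d\theta-\omega dt)^2,\qquad f=r^2-m-q^2\ln r^2,\tag{2}$$

with $F=(Cq/r)(dt-\omega d\theta)\wedge dr$. Its charge is $Q=Cq$. The outer horizon lies at the largest zero $r_h\ge|q|$ of $f$ and has length $2\pi\rho$, where $\rho=Cr_h$.

Consider a spacelike slice with future unit normal $n$ and extrinsic curvature $K(X,Y)=g(\nabla_Xn,Y)$. On the circle $S_R=\{r=R\}$, let $\nu$ be the outward unit normal, $T$ the positively oriented unit tangent and $k$ the geodesic curvature. The mass and angular momentum inside $S_R$ are the Brown–York integrals

$$M(R)=\frac R\pi\oint_{S_R}(1-k)\,ds,\qquad J(R)=-\frac R\pi\oint_{S_R}K_{T\nu}\,ds.\tag{3}$$

On the slice $t=0$ of Eq. (2), with $\mu=m+q^2\ln R^2$, one finds

$$M(R)=\mu+2\omega^2C^2(\mu-q^2)+o(1),\qquad J(R)=2\omega C^2(\mu-q^2)+o(1).\tag{4}$$

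Both diverge logarithmically, as is well known [4, 19]. We therefore define the renormalized co-rotating mass

$$\mathcal M_\omega=\liminf_{R\to\infty}\Big\{C^2\big[M(R)-\omega J(R)\big]-Q^2\ln(C^2R^2)\Big\}.\tag{5}$$

For the static solution, $\mathcal M_0=m$ is the mass used in [5]. For every member of the family (2), Eq. (4) gives

$$\mathcal M_\omega=\rho^2-Q^2\ln\rho^2 .\tag{6}$$

The right side has its minimum $M_e(Q)$ at $\rho=|Q|$. Its inverse on $\rho\ge|Q|$ is the outer horizon radius of [5],

$$r_+(\mathcal M,Q)=|Q|\,\Big[-W_{-1}\big(-Q^{-2}e^{-\mathcal M/Q^2}\big)\Big]^{1/2},\tag{7}$$

where $W_{-1}$ is the lower real branch of the Lambert function.

## 3 Charged black holes without symmetry

Let $(\Sigma,g,K,E)$ be smooth initial data, with electric field $E$, on a connected oriented surface. We assume that $\Sigma$ has a nonempty compact boundary and is the union of a compact set and one end $[R_0,\infty)\times S^1$. The constraints read

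$$\mathcal T(n,n)=K_g+\det K+1,\qquad \mathcal T(n,\cdot)\big|_{T\Sigma}={\rm div}K-d\,{\rm tr}K,\tag{8}$$

where $K_g$ is the Gauss curvature. We make three assumptions.

**(i) Matter.** We have ${\rm div}E=0$ and $Q=\frac1{2\pi}\oint_{S_R}E\cdot\nu\,ds\neq0$. For every unit tangent vector $\hat e$,

$$\mathcal T(n,n+\hat e)\ge(E\cdot\hat e)^2 .\tag{9}$$

A Maxwell field with magnetic field $B$ contributes $(E\cdot\hat e)^2+(B\pm E\times\hat e)^2$ to the left side. Hence Eq. (9) holds in Einstein–Maxwell theory with any additional neutral matter that obeys the dominant energy condition.

**(ii) Infinity.** The metric equals $dr^2/r^2+r^2d\theta^2$ up to a relative error $O(1/r)$. On $S_R$, the functions $k-1$, $K_{TT}$ and $K_{T\nu}$ are $O(R^{-2}\ln R)$. Also $|E|\to0$ uniformly.

**(iii) Trapped boundary.** Each component of $\partial\Sigma$ satisfies $\theta^+\le0$ or $\theta^-\le0$. Here $\theta^\pm=k\pm K_{TT}$, computed with the normal $\nu$ pointing into $\Sigma$.

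We call a compact embedded curve in the interior, possibly disconnected, *enclosing* if together with $\partial\Sigma$ it bounds a compact region. Let $L$ be the infimum of the lengths of enclosing curves. Our main result is the following.

*Under assumptions (i)–(iii), for every $|\omega|<1$,*

$$\boxed{\ \mathcal M_\omega\ \ge\ \rho^2-Q^2\ln\rho^2,\qquad \rho=\max\Big\{|Q|,\frac L{2\pi}\Big\}.\ }\tag{10}$$

When $\mathcal M_\omega$ is finite, this is equivalent to

$$\mathcal M_\omega\ge Q^2(1-\ln Q^2),\qquad L\le2\pi\,r_+(\mathcal M_\omega,Q).\tag{11}$$

The relevant $\omega$ is the one for which the logarithms in Eq. (5) cancel. For static asymptotics it is $\omega=0$.

By Eq. (6), equality holds for every black hole (2). In the non-extremal case one takes the slice $t=0$. Its circles grow with $r$, so $L$ is the horizon length. In the extremal case one takes a slice that agrees with $t=0$ at large $r$ and ends on the future horizon.

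We prove Eq. (10) in Sections 5–8. Replacing $E$ by $-E$ if necessary, we take $Q>0$.

## 4 Entropy function as a lower bound

We first give the complementary lower bound. It is a direct adaptation of the four-dimensional area–charge inequality [20].

Consider a closed curve with $\theta^+=0$, length $L_i$ and charge $Q_i$, and write $a=K_{T\nu}$. Under the displacement $\varphi\nu$, the expansion changes by [21]

$$\delta\theta^+=-\varphi''+2a\varphi'+\big[a'-a^2+1-\mathcal T(n,n+\nu)\big]\varphi ,\tag{12}$$

where primes denote arc length derivatives. The curve is called stable if $\delta\theta^+\ge0$ for some $\varphi>0$. Dividing by $\varphi$, integrating, and using Eq. (9) and the Cauchy–Schwarz inequality, we obtain

$$L_i\ge\oint\Big[\Big(\frac{\varphi'}{\varphi}-a\Big)^2+(E\cdot\nu)^2\Big]ds\ge\frac{(2\pi Q_i)^2}{L_i}.$$

The case $\theta^-=0$ follows from $K\to-K$. If $\partial\Sigma$ consists of such stable curves, summing over them gives

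$$S_{BH}=2|\partial\Sigma|\ \ge\ 4\pi|Q|.\tag{13}$$

The right side is the extremum of the entropy function in [5]. Here $Q$ is the Gauss flux, so no normalization has to be chosen.

## 5 Spinor approach

Let $\Sigma_R$ be the part of $\Sigma$ inside $S_R$. We choose a global oriented orthonormal frame $(e_1,e_2)$ on $\Sigma_R$ that equals $(\nu,T)$ on $S_R$. To obtain it, extend $\nu$ to a vector field with isolated zeros and push the zeros out through $\partial\Sigma$. We identify $n,e_1,e_2$ with

$$\gamma_0=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad\gamma_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad\gamma_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

These satisfy $\gamma_0\gamma_1=\gamma_2$, $\gamma_1\gamma_2=-\gamma_0$ and $\gamma_2\gamma_0=\gamma_1$. With $\langle\,\cdot\,\rangle=\frac12{\rm tr}$, the Lorentzian product of two vectors is $V\cdot V'=\langle VV'\rangle$.

The unknown $\Psi$ is a real $2\times2$ matrix, whose columns are two Majorana spinors. Its adjugate is $\bar\Psi=\gamma_0\Psi^{\mathsf T}\gamma_0^{-1}$. The bar reverses products, and $\bar V=-V$ for vectors. We define

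$$N=\det\Psi,\qquad X_a=\Psi\gamma_a\bar\Psi,\qquad|\Psi|^2=\langle\Psi\Psi^{\mathsf T}\rangle=X_0^0 .\tag{14}$$

No sign is assumed for $N$.

The map $V\mapsto V\gamma_0^{-1}$ identifies future causal vectors with positive semidefinite matrices, and $\Psi V\bar\Psi\gamma_0^{-1}=\Psi(V\gamma_0^{-1})\Psi^{\mathsf T}$. Hence $X_0\pm X_1$ and $X_0\pm X_2$ are future null or zero. In particular, the parts of $X_1$ and $X_2$ tangent to $\Sigma$ have length at most $|\Psi|^2$.

For a future null vector $V$ and any real $c$, Eq. (9) gives $\mathcal T(n,V)\ge\pm2c\,E\cdot V-c^2V^0$. Applying this to $X_0\pm X_1$ and adding, we get

$$\mathcal T(n,X_0)\ge2c\,E\cdot X_1-c^2|\Psi|^2\qquad\text{for all real }c .\tag{15}$$

Let $\vartheta^i$ be the coframe, and put $\sigma=\vartheta^1\gamma_1+\vartheta^2\gamma_2$ and $x_a=\langle X_a\sigma\rangle$. From $X_1X_2=-NX_0$ we have

$$x_1\wedge x_2=N|\Psi|^2dA .\tag{16}$$

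With $\varpi=g(\nabla e_1,e_2)$ and $K_i=K(e_i,\cdot)$, the spacetime connection along $\Sigma$ is

$$D\Psi=d\Psi+\Gamma\Psi,\qquad DV=dV+[\Gamma,V],\qquad\Gamma=\tfrac12(\varpi\gamma_0-K_2\gamma_1+K_1\gamma_2).$$

The symmetry of $K$ and the constraints (8) give

$$D\sigma=0,\qquad d\Gamma+\Gamma\wedge\Gamma=\tfrac12\mathbf G\,dA,\qquad\mathbf G\cdot V=\mathcal T(n,V)-V^0 .\tag{17}$$

Now let $w(N,x)$, $\chi(N)$ and $p(N)$ be $C^1$ functions, with $x\in\Sigma$, and let $Y$ be a bounded measurable vector field. They will be chosen in the next section. From now on a prime denotes $\partial/\partial N$, and $d_xw$ is the differential at fixed $N$. We introduce

$$\Theta=2\langle\gamma_0\bar\Psi D\Psi\rangle+w\,x_2,\qquad U=2\chi'E+p'Y,\qquad A=w'x_2-\iota_UdA,$$

$$\hat D\Psi=D\Psi-Z,\qquad Z=\tfrac12\big(w\,\sigma\Psi\gamma_1+A\,\Psi\gamma_0\big).\tag{18}$$

For matrix-valued one-forms, the pairing $\mathcal B(\phi,\psi)=2\langle\gamma_0\bar\phi\wedge\psi\rangle$ is symmetric. Using Eq. (17), $dN=2\langle\bar\Psi D\Psi\rangle$ and $dx_2=2\langle D\Psi\wedge\gamma_2\bar\Psi\sigma\rangle$, we find

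$$d\Theta-U\cdot\nabla N\,dA=\mathcal B(D\Psi,D\Psi)+\mathbf G\cdot X_0\,dA+d_xw\wedge x_2+2\big\langle D\Psi\wedge(w\gamma_2\bar\Psi\sigma+\bar\Psi A)\big\rangle .$$

Since $2\gamma_0\bar Z=w\gamma_2\bar\Psi\sigma+\bar\Psi A$, the last term equals $-2\mathcal B(Z,D\Psi)$. The same relation and $\sigma\wedge\sigma=-2\gamma_0\,dA$ give

$$\mathcal B(Z,Z)=-w^2|\Psi|^2dA-w\,x_1\wedge A .$$

Completing the square and using Eq. (16), we arrive at the identity

$$d\Theta-U\cdot\nabla N\,dA=\mathcal B(\hat D\Psi,\hat D\Psi)+\mathcal V\,dA,\tag{19}$$

where

$$\mathcal V\,dA=\Big\{\mathcal T(n,X_0)+\big[w(Nw)'-1\big]|\Psi|^2-w\,X_1\cdot U\Big\}dA+d_xw\wedge x_2 .\tag{20}$$

We will impose the nonlinear Dirac equation

$$\gamma_1\hat D_1\Psi+\gamma_2\hat D_2\Psi=0 .\tag{21}$$

It is equivalent to $\hat D_2\Psi=-\gamma_0\hat D_1\Psi$. On its solutions, therefore, $\mathcal B(\hat D\Psi,\hat D\Psi)=2|\hat D\Psi|^2dA$, where $|\hat D\Psi|^2=|\hat D_1\Psi|^2+|\hat D_2\Psi|^2$.

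## 6 Choice of the superpotential

We now choose $Y$, $w$, $\chi$ and $p$ so that $\mathcal V\ge0$ for every $\Psi$.

### The vector field

Given $0<\delta_1<1$, there is a radius $R_2$ with the following property. For each $R>R_2$ there are a measurable field $Y$ on $\Sigma_R$ and a function $Y_\nu$ on $S_R$ such that

$$|Y|\le1,\qquad|Y|\le\delta_1\ \text{ for }r\ge R_2,\qquad|Y_\nu|\le\delta_1,$$

$$\oint_{S_R}Y_\nu\,ds=L,\qquad\int_{\Sigma_R}Y\cdot\nabla\varphi\,dA=\oint_{S_R}\varphi\,Y_\nu\,ds\tag{22}$$

for all $C^1$ functions $\varphi$ vanishing on $\partial\Sigma$. This is a weighted form of max-flow min-cut [18], and we include the proof.

Choose $R_1$ so that every loop winding around the end in $r\ge R_1$ has length at least $L/\delta_1$. Choose $R_2>R_1$ so that $S_{R_2}$ is at distance at least $L$ from $S_{R_1}$. Define the weight $\beta=\delta_1$ for $r\ge R_2$ and $\beta=1$ elsewhere.

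Every enclosing curve has $\int\beta\,ds\ge L$. This is clear if some component meets both $S_{R_1}$ and $S_{R_2}$, or winds around the end in $r>R_1$. Otherwise, each component reaching $r\ge R_2$ bounds a disc. Deleting these components leaves an enclosing curve on which $\beta=1$.

Let $\varphi$ be smooth and vanish on $\partial\Sigma$, and let $t>0$. For almost every $t_1\in(0,t)$, the level set $\varphi=t_1$ and the arcs of $S_R$ where $\varphi<t_1$ form an enclosing curve after rounding corners. The coarea formula then gives

$$\int_{\Sigma_R}\beta|\nabla\varphi|\,dA+\delta_1\oint_{S_R}|t-\varphi|\,ds\ge L|t| .$$

Changing the signs of $\varphi$ and $t$ extends this to all $t$. Thus $(\nabla\varphi,\,t-\varphi|_{S_R})\mapsto Lt$ is a well-defined functional of norm at most one on a subspace of $L^1(\beta\,dA)\oplus L^1(\delta_1ds)$. Its Hahn–Banach extension is represented by the required pair $(Y,Y_\nu)$.

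### The functions of $N$

Fix $\omega$, put $q=Q/C$, and choose any $r_h>q$. We take as reference the metric function

$$f(r)=r^2-r_h^2-q^2\ln(r^2/r_h^2),\qquad\kappa=r_h-q^2/r_h>0 .$$

The equation $f(r)=N^2$ defines a smooth even function $r(N)\ge r_h$. Set

$$P(N)=r(N)-\frac{q^2}{r(N)},\qquad\chi(N)=q\ln\frac{r(N)}{r_h}.\tag{23}$$

Since $r'=N/P$, we have $PP'=(1+q^2/r^2)N$ and $\chi'=qN/(rP)$. It follows that $P^2\ge\kappa^2+N^2$ and $|\chi'|\le1$.

The natural choice $w=P/N$ is singular at $N=0$. For $0<\epsilon\le\kappa/2$, let $h=\sin(N/\epsilon)$ when $|N|\le\pi\epsilon/2$, and $h={\rm sign}\,N$ otherwise. We define

$$w_1=\frac{Ph}{N},\qquad p'=Ph'-\frac{N(1-h^2)}{Ph},\qquad p(0)=0 .\tag{24}$$

The function $w_1$ is even and $C^1$, and it is bounded with bounded derivative. It satisfies $w_1>1$, and $w_1\to1$, $Nw_1'\to0$ as $N\to\infty$.

The function $p'$ is continuous and vanishes for $|N|\ge\pi\epsilon/2$. Inside this interval, with $t=N/\epsilon$,

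$$p'=\cos t\,\Big(\frac P\epsilon-\frac{\epsilon\,t\cot t}{P}\Big)\ge0 .$$

Hence $p$ equals a constant $p_\epsilon$ for $N\ge\pi\epsilon/2$, and

$$p_\epsilon\to\kappa\qquad\text{as }\epsilon\to0 .\tag{25}$$

Differentiating Eq. (24) gives

$$w_1(Nw_1)'=1+(w_1\chi')^2+w_1p'\ >\ 1 .\tag{26}$$

The inequality is strict because $\chi'\ne0$ for $N\ne0$ and $p'(0)>0$. Eq. (15) with $c=w_1\chi'$, together with $|X_1\cdot Y|\le|\Psi|^2$, now shows that $\mathcal V\ge0$ for $w=w_1$.

### The far region

The large values of $w_1$ near $N=0$ would spoil the estimate on $S_R$ when $\omega\ne0$, so we remove them far away. Let $\delta=(1-|\omega|)/10$, and choose $N_1$ so that $w_1\le1+\delta$ for $N\ge N_1/2$. Put

$$w_2(N)=w_1(\hat N),\qquad\hat N=\begin{cases}(N^2+N_1^2)/2N_1,&|N|\le N_1,\\ |N|,&|N|\ge N_1 .\end{cases}$$

Then $1<w_2\le1+\delta$. Since $0\le N\hat N'\le\hat N$, the number $w_2(Nw_2)'$ is a convex combination of the values of $w_1^2$ and $w_1(Nw_1)'$ at $\hat N$. It therefore exceeds one.

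For $w=(1-\eta)w_1+\eta w_2$ with $0\le\eta\le1$, convexity gives

$$(Nw)'>\frac{1-\eta}{w_1}+\frac\eta{w_2}\ge\frac1w .$$

By compactness, there is $\lambda>0$ such that $w(Nw)'\ge1+3\lambda$ for all $|N|\le N_1$ and all $\eta$. With $\bar w=\max w_1$, we make the following choices in order.

1. Take $\delta_1$ with $\bar w\,\delta_1\max p'\le\min\{\lambda,\delta\}$. This fixes $R_2$.
2. Take $R_3>R_2$ such that $2\bar w|E|\le\lambda$ for $r\ge R_3$.
3. Let $\eta$ be a smooth function of position that vanishes on $\Sigma_{R_3}$, equals one near infinity, and satisfies $\bar w|\nabla\eta|\le\lambda$. This is possible because the end is infinitely long.

On $\Sigma_{R_3}$, and wherever $|N|\ge N_1$, we have $w=w_1$ and $d_xw=0$, so $\mathcal V\ge0$ as before. Elsewhere $\mathcal T(n,X_0)\ge0$, and the terms of Eq. (20) containing $E$, $Y$ and $d_xw$ are each at most $\lambda|\Psi|^2$ in size. The margin $3\lambda|\Psi|^2$ absorbs them. Thus

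$$\mathcal V\ge0\qquad\text{at every point and for every }\Psi .\tag{27}$$

From now on $R$ is so large that $w=w_2$ on $S_R$.

## 7 Solution to the nonlinear Dirac equation

### Boundary conditions

On a component of $\partial\Sigma$ with $\theta^\pm\le0$ we impose

$$T\Psi=\mp\Psi ,\tag{28}$$

where $T$ is oriented as the boundary of $\Sigma_R$. Then $N=0$, $x_2(T)=0$, $\bar\Psi T=\pm\bar\Psi$ and $X_0=|\Psi|^2(n\pm\nu)$. Differentiating Eq. (28) and multiplying by $\bar\Psi$ gives $2\bar\Psi D_T\Psi=\mp\bar\Psi(D_TT)\Psi$. Since $D_TT=K_{TT}n-k\nu$, we obtain

$$\Theta(T)=|\Psi|^2\theta^\pm\le0 .\tag{29}$$

On $S_R$, with $\tanh\alpha=\omega$ and a constant $b\ge0$, we impose

$$\Psi=e^{-\alpha\gamma_1/2}\,(b+u\gamma_0+v\gamma_2),\tag{30}$$

where the real functions $u$ and $v$ are free. Put $z=u^2+v^2$ and $\zeta=z+2\omega uv\ge10\delta z$. Matrix multiplication gives $N=b^2+u^2-v^2$ and

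$$X_0=C(b^2+\zeta)\gamma_0+2bv\,\gamma_1+C(\omega b^2+\omega z+2uv)\gamma_2,\qquad x_2(T)=C(b^2-\zeta).$$

The derivative term in $\Theta(T)$ is $-2b\,du/ds$, which integrates to zero.

We integrate Eq. (19), using ${\rm div}E=0$, $\chi(0)=p(0)=0$, and Eq. (22) with $\varphi=p(N)$. For a solution of Eqs. (21), (28) and (30), Eqs. (27) and (29) then imply

$$2\int_{\Sigma_R}|\hat D\Psi|^2dA\le\oint_{S_R}I(u,v)\,ds,\tag{31}$$

where

$$I=C\Big[w(b^2-\zeta)-k(b^2+\zeta)+K_{T\nu}(\omega b^2+\omega z+2uv)\Big]-2bvK_{TT}-2\chi(N)\,E\cdot\nu-p(N)\,Y_\nu .\tag{32}$$

This applies to solutions in the Sobolev space $W^{1,4}$. Indeed, smooth fields obeying the boundary conditions are dense, and the integrated form of Eq. (19) is continuous in $W^{1,4}\subset C^0$ once the boundary terms are written as in Eqs. (29) and (32).

### A priori bound

For $0<\tau\le1$, replace $(w,\chi,p)$ by

$$w(\tau N,x),\qquad\chi(\tau N)/\tau,\qquad p(\tau N)/\tau ,$$

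and use the limit at $\tau=0$. This replaces $\mathcal V(\Psi)$ by $\mathcal V(\sqrt\tau\,\Psi)/\tau$, so Eqs. (27) and (31) still hold. Eq. (21) takes the form

$$\partial_{e_1}\Psi-\gamma_0\,\partial_{e_2}\Psi=\mathcal F_\tau(x,\Psi),\qquad|\mathcal F_\tau|\le c_1\big(|\Psi|+|\Psi|^3\big).\tag{33}$$

Here $\mathcal F_\tau$ is continuous in $(\tau,\Psi)$ uniformly in $x$, and $\mathcal F_0$ is linear in $\Psi$. The constants $c_i$ may depend on $R$, but not on $\tau$, $b$ or $\Psi$.

On $S_R$ we have $w\ge1$, $|N|\le b^2+z$, $|\chi|\le|N|$ and $|pY_\nu|\le\delta|N|$. By assumption (ii), it follows that $I\le c_2b^2-\delta z$ for large $R$. Eq. (31) then gives

$$\int_{\Sigma_R}|\hat D\Psi|^2dA+\oint_{S_R}|\Psi|^2ds\le c_3b^2 .\tag{34}$$

The cubic term in $\hat D\Psi$ is contained in $A\Psi\gamma_0$, which is orthogonal to $\Psi$ because $\langle\Psi^{\mathsf T}\Psi\gamma_0\rangle=0$. Therefore

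$$\big|\nabla|\Psi|\big|\le|\hat D\Psi|+c_4|\Psi| .\tag{35}$$

Eqs. (34) and (35) imply that $\varphi=|\Psi|$ satisfies

$$\|\varphi\|_{W^{1,2}}\le c_5\,b .\tag{36}$$

Otherwise, normalizing a sequence of counterexamples in $L^2$ and using Rellich's theorem would give a nonzero $\varphi\ge0$ with $|\nabla\varphi|\le c_4\varphi$ and zero trace on $S_R$. For each $t>0$, the function $\ln(\varphi+t)$ would be $c_4$-Lipschitz and equal to $\ln t$ on $S_R$. Letting $t\to0$ would force $\varphi=0$.

In two dimensions, Eq. (36) bounds $\Psi$ in $L^{12}$, and hence $\mathcal F_\tau$ in $L^4$.

### Existence

Regard left multiplication by $-\gamma_0$ as the imaginary unit. The left side of Eq. (33) is then a Cauchy–Riemann operator on the trivial bundle $\mathbb C^2$.

The homogeneous boundary conditions are totally real. On $S_R$ the boundary subspace is ${\rm span}(\gamma_0,\gamma_2)$, which $\gamma_0$ maps to ${\rm span}(1,\gamma_1)$. On $\partial\Sigma$, the matrix $\gamma_0$ exchanges the two eigenspaces of $T$.

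We use the Riemann–Roch theorem in the following form [22, Theorem C.1.10]. On a compact surface with boundary, a real-linear Cauchy–Riemann operator on a bundle of complex rank two, with totally real boundary conditions, is Fredholm from $W^{1,4}$ to $L^4$. Its index is $2\chi_E+\mu_M$, where $\chi_E$ is the Euler characteristic and $\mu_M$ is the boundary Maslov index.

The tangent $T$ turns relative to our frame through the total angle $2\pi\chi_E$, and all of this occurs on $\partial\Sigma$. When $T$ turns through an angle $\phi$, its eigenlines are multiplied by $e^{\phi\gamma_0/2}=e^{-i\phi/2}$. Each of the two columns thus contributes $-\chi_E$ to $\mu_M$, and the index is zero.

The linear operator $\mathcal D_0=\partial_{e_1}-\gamma_0\partial_{e_2}-\mathcal F_0$ differs from the Cauchy–Riemann operator by a compact term. It is injective by Eq. (36) with $b=0$, so it is invertible. Let $\Psi_*$ be the solution at $\tau=0$ for the given $b$. With $\Psi=\Psi_*+\Phi$, the problem becomes

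$$\Phi=\mathcal D_0^{-1}\big[(\mathcal F_\tau-\mathcal F_0)(x,\Psi_*+\Phi)\big].$$

The right side is a continuous compact map $[0,1]\times C^0\to C^0$ that vanishes at $\tau=0$. The $L^4$ bound above shows that its fixed points are bounded uniformly in $\tau$. These are the hypotheses of the Leray–Schauder theorem [23, Theorem 11.6], which provides a fixed point at $\tau=1$.

Hence Eqs. (21), (28) and (30) have a solution, and it satisfies

$$\oint_{S_R}I(u,v)\,ds\ge0 .\tag{37}$$

## 8 Upper bound on the entropy

We now choose $b^2=\sqrt{f(R)}$, so that $r(b^2)=R$, and compare $I(u,v)$ with $I(0,0)$. Note that $|N-b^2|\le z$. We claim that

$$b^2\,|w_2(N)-w_2(b^2)|\le2\delta z$$

for large $R$. If $z\ge b^2/2$, this follows from $1\le w_2\le1+\delta$. If $z<b^2/2$, it follows from the mean value theorem and $Nw_2'\to0$.

The terms of Eq. (32) containing $\chi$ and $p$ change by at most $o(1)z$ and $\delta z$, respectively. Also, $(w+k)\zeta\ge(20\delta-o(1))z$. For large $R$ we therefore have

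$$I(u,v)-I(0,0)\le-\delta z+2b|v||K_{TT}|\le b^2K_{TT}^2/\delta .$$

The integral of the last expression over $S_R$ is $O(R^{-2}\ln^2R)$. Thus Eq. (37) gives $\oint I(0,0)\,ds\ge o(1)$.

At $u=v=0$ we have $wb^2=R-q^2/R$, $\chi=q\ln(R/r_h)$ and $p=p_\epsilon$. Moreover,

$$b^2=R-\frac{r_h^2+q^2\ln(R^2/r_h^2)}{2R}+O(R^{-3}\ln^2R),\qquad|S_R|=2\pi R+O(1).$$

Using Eqs. (3) and (22) and $Q=Cq$, we find

$$\oint_{S_R}I(0,0)\,ds=\pi C\Big[M(R)-\omega J(R)-q^2\ln\frac{R^2}{r_h^2}+r_h^2-2q^2\Big]-p_\epsilon L+o(1).\tag{38}$$

We multiply by $C/\pi$ and let $R\to\infty$. We then let $\epsilon\to0$, using Eq. (25). In terms of $\rho=Cr_h$, the result is

$$\mathcal M_\omega\ge\rho^2-Q^2\ln\rho^2+2\Big(\rho-\frac{Q^2}\rho\Big)\Big(\frac L{2\pi}-\rho\Big)\qquad\text{for every }\rho>Q .\tag{39}$$

If $L>2\pi Q$, we take $\rho=L/2\pi$. Otherwise we let $\rho$ decrease to $Q$. This completes the proof of Eq. (10).

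Finally, suppose that $\partial\Sigma$ is a stable apparent horizon with $|\partial\Sigma|=L$, and that $\mathcal M_\omega$ is finite. Eqs. (11) and (13) then give the two-sided bound

$$4\pi|Q|\ \le\ S_{BH}\ \le\ 4\pi\,r_+(\mathcal M_\omega,Q).\tag{40}$$

Since the second derivative of $\rho^2-Q^2\ln\rho^2$ is at least $2$, we also obtain

$$0\ \le\ S_{BH}-4\pi|Q|\ \le\ 4\pi\sqrt{\mathcal M_\omega-M_e(Q)} .\tag{41}$$

At extremal mass, the entropy is therefore exactly the value of the entropy function. Neither an AdS$_2\times S^1$ ansatz nor stationarity has been assumed.

## 9 Discussions

We have shown that the charged BTZ family maximizes the horizon entropy at fixed charge and co-rotating mass among all data satisfying (i)–(iii). The proof is closely tied to the attractor equations. For constant $w_1$ and $p=0$, Eq. (26) becomes $1/v_1=1+e^2/v_1^2$, with $v_1=1/w_1^2$ and $e/v_1=w_1\chi'$. This is the equation of [5] for the squared AdS$_2$ radius $v_1$ and the throat field $e$. Eq. (26) extends it from the throat to the whole exterior.

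For $\omega=0$ the bound does not contain the angular momentum, and no such term can be added. To see this, take

$$g=\frac{dr^2}{H}+r^2d\theta^2,\qquad E=\frac Qr\,\nu,\qquad K_{T\nu}=\frac{j(r)}{r^2},\qquad K_{TT}=K_{\nu\nu}=0 .$$

The Einstein–Maxwell momentum constraint fixes $B=\pm\sqrt H\,\partial_rj/(2Qr)$, and the Hamiltonian constraint becomes

$$\partial_rH=2r-\frac{2Q^2}r-\frac{2j^2}{r^3}-\frac{H(\partial_rj)^2}{2Q^2r},\qquad H(r_h)=0,\quad r_h>|Q| .$$

Let $j$ pass from $0$ to $-J/2$ as a fixed smooth function of $\ln r/\ln R_*$ over $R_*\le r\le R_*^2$. For large $R_*$, the last two terms lower $H$ by only $O(1/\ln R_*)$. The data have angular momentum $J$ and $L=2\pi r_h$, while $\mathcal M_0$ exceeds the right side of Eq. (10) by $O(1/\ln R_*)$. Thus Eq. (10) with $\omega=0$ is optimal for every value of $J$.

We have not classified the equality cases. Eq. (10) is saturated by the solutions (2), but we have not shown that only their slices saturate it. Charged matter outside the horizon is also not covered.
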